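\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{CROSS-CONNECTION STRUCTURE\\ OF ARBITRARY SEMIGROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azeef Muhammed, Volkov and Auinger proved that locally inverse semigroups and cross-connections of unambiguous categories form equivalent categories. We remove all hypotheses on the semigroup, including regularity. We define a cross-connection between two categories with subobjects as a duality together with a sandwich matrix, and prove that these cross-connections form a category equivalent to the category of all semigroups. We then find all e-varieties of regular semigroups that, like the locally inverse one, are singled out by conditions on the two categories alone. They are the e-varieties closed under Morita equivalence, the e-varieties of semilattices of left groups, and the duals of the latter. Continuum many of them are not determined by local submonoids. Finally, deciding whether two finite unambiguous categories come from one locally inverse semigroup is NP-complete.
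\end{abstract}

\maketitle

\section{Introduction}

Cross-connection theory rebuilds a semigroup from its principal one-sided ideals. In the form given to it by Nambooripad~\cite{cross}, it attaches to a regular semigroup $S$ the normal categories $\bL(S)$ and $\bR(S)$ of principal left and right ideals, together with a functor relating them. The outcome is an equivalence between regular semigroups and cross-connections of normal categories. Azeef Muhammed, Volkov and Auinger~\cite{AVA} located the locally inverse semigroups in this correspondence. Their main theorem \cite[Theorem~2.19]{AVA} states that these semigroups form a category equivalent to that of cross-connections of \emph{unambiguous} categories, that is, normal categories in which splittings of inclusions and normal factorisations are unique. They also showed that the cross-connection of a completely $0$-simple semigroup amounts to its sandwich matrix, and they advocated studying other abstract classes in the same way.

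Their theorem raises two questions. Which hypotheses on the semigroup does such an equivalence need? And which classes of regular semigroups can be described, as the locally inverse ones can, by restricting the two categories while leaving the connection free?

On the first question, Azeef Muhammed, Romeo and Nambooripad~\cite{concordant} went beyond regularity by treating concordant semigroups, using the ideals generated by idempotents. They mention Nambooripad's set-based categories as a first step towards arbitrary semigroups. Azeef Muhammed and Gomes~\cite{AG} simplified the theory for left reductive regular semigroups. Two further papers are close to ours. Costa and Steinberg~\cite{CS} introduced the Sch\"utzenberger category of an arbitrary semigroup and used it to show that the categories of principal left and right ideals are dual to each other. Mary~\cite{mary} used this category to prove that monoids are equivalent to certain categories with a strict factorisation system and a distinguished object, which stands for the identity element. We know of no earlier cross-connection theorem for all semigroups, and of no general answer to the second question.

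Here we show that no hypothesis is needed, and we answer the second question for all e-varieties. In Section~\ref{secall}, we add a sandwich matrix to the duality of Costa and Steinberg and characterise the resulting structure by four elementary axioms. The main result, Theorem~\ref{thmmain}, is an equivalence between these cross-connections and all semigroups. Thus the matrix description found in~\cite{AVA} for completely $0$-simple semigroups holds in general. In Section~\ref{secreg}, we specialise to regular semigroups and recover the theorems of~\cite{cross} and~\cite{AVA} in matrix form. We then list, in Theorem~\ref{thmevar}, all e-varieties described by conditions on the two categories. In Section~\ref{seclis}, we return to locally inverse semigroups. We show that conditions on local submonoids do not account for the whole list, and that it is NP-complete to decide whether two given unambiguous categories admit a regular cross-connection. Section~\ref{secconcl} records what remains open.

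Standard facts about categories and semigroups are used as in \cite{mac} and \cite{clif,howie}. Section~\ref{secall} does not depend on earlier cross-connection theory. Maps and morphisms are composed from left to right, $v\cC$ is the set of objects of a small category $\cC$, and all semigroups and categories are non-empty. We write $S^1$ and $S^0$ for $S$ with a new identity and a new zero, respectively, and $E(S)$ for the set of idempotents of $S$.

\section{Cross-connections of arbitrary semigroups}\label{secall}

\subsection{Categories of principal ideals}

\begin{dfn}[\cite{cross}]
A \emph{category with subobjects} is a small category $\cC$ with a partial order $\subseteq$ on $v\cC$ and, whenever $c'\subseteq c$, a monomorphism $\iota(c',c)\colon c'\to c$ called an \emph{inclusion}. Identities and composites of inclusions are required to be inclusions, and if $\iota$ and $\alpha\iota$ are inclusions, then so is $\alpha$. Two such categories are \emph{isomorphic} if some isomorphism of categories maps the inclusions of one onto the inclusions of the other.
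\end{dfn}

Let $S$ be any semigroup. The objects of $\bL(S)$ are the principal left ideals $S^1a$ with $a\in S$. Its morphisms are the maps between these ideals that have the form $x\mapsto xu$ with $u\in S^1$; we call them \emph{right translations}. With the set-theoretic inclusions, $\bL(S)$ is a category with subobjects. We put $\bR(S):=\bL(S^{\op})$. For regular $S$, these are the categories used in \cite{cross,AVA}.

\subsection{Cross-connection of a semigroup}

We first place $\bL(S)$ and $\bR(S)^{\op}$ inside one category $\cK_S$. Apart from the choice of objects, this is the Sch\"utzenberger category of~\cite{CS}, where part (1) of the next lemma can also be found.

Let $v\cK_S$ be the disjoint union of $v\bL(S)$ and $v\bR(S)$, and fix a generator $s_k$ of each one-sided ideal $k\in v\cK_S$. A morphism $k\to m$ is given by an element of $s_kS^1\cap S^1s_m$, called its \emph{label}. If $k\to m$ has label $u=xs_m$ and $m\to n$ has label $v=s_my$, where $x,y\in S^1$, then their composite has label
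\[
xv=xs_my=uy.
\]
This does not depend on $x$ or $y$. If a third morphism has label $s_nz$, both bracketings of the triple composite have label $xvz$. Hence $\cK_S$ is a category, and $1_k$ has label $s_k$.

A right translation $\varphi\colon c\to c'$ is determined by $s_c\varphi$, which can be any element of $s_cS^1\cap S^1s_{c'}$. Taking $s_c\varphi$ as a label respects composition, so we may identify $\bL(S)$ with a full subcategory of $\cK_S$. Dually, $\bR(S)^{\op}$ is a full subcategory. The inclusion $\iota(c',c)$ of left ideals has label $s_{c'}$. An inclusion $d'\subseteq d$ of right ideals becomes a morphism $\pi(d,d')\colon d\to d'$ with label $s_{d'}$, which we call a \emph{projection}. Finally, for $c\in v\bL(S)$ and $d\in v\bR(S)$, let $p_{cd}\colon c\to d$ be the morphism with label $s_cs_d$, and put $P_S:=(p_{cd})$.

\begin{lemma}\label{lemlabel}
Let $c\in v\bL(S)$ and $d\in v\bR(S)$.
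\begin{enumerate}
\item A morphism $d\to c$ with label $u$ is invertible if and only if $uS^1=d$ and $S^1u=c$.
\item Composing with a projection on the left or with an inclusion on the right does not change the label.
\item If $\alpha\colon k\to c$ and $\beta\colon d\to m$ have labels $u$ and $v$, then $\alpha p_{cd}\beta$ has label $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $u\in d\cap c$. If the morphism is invertible, the composition rule gives $s_d\in uS^1$ and $s_c\in S^1u$. Conversely, let $s_c=xu$ and $s_d=uy$ with $x,y\in S^1$. Then $xuy=s_cy=xs_d$ labels a morphism $c\to d$, and its composites with the given one have labels $uy=s_d$ and $xu=s_c$.

(2) Take $x=1$ or $y=1$ in the composition rule.

(3) If $u=xs_c$ and $v=s_dy$, the label in question is $xs_cs_dy=uv$.
\end{proof}

We now describe this structure without reference to $S$. Let $\cC$ and $\cD$ be categories with subobjects. Let $\cK$ be a category with $v\cK=v\cC\sqcup v\cD$ that contains $\cC$ and $\cD^{\op}$ as full subcategories. The letters $c$ and $d$ will denote objects of $\cC$ and $\cD$, respectively. The inclusions of $\cD$, read in $\cK$, are again called \emph{projections} and written $\pi(d,d')\colon d\to d'$; the word `inclusion' is reserved for $\cC$.

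A \emph{link} is an isomorphism of $\cK$ from an object of $\cD$ to an object of $\cC$. We write a link $a$ as $a\colon d_a\to c_a$. Two morphisms of $\cC$ \emph{agree} if they have the form $\chi\iota$ and $\chi\iota'$ for a morphism $\chi$ and inclusions $\iota,\iota'$. Two morphisms of $\cD^{\op}$ \emph{agree} if they have the form $\pi\chi$ and $\pi'\chi$ for a morphism $\chi$ and projections $\pi,\pi'$.

\begin{dfn}\label{dfncxn}
A \emph{cross-connection} between $\cC$ and $\cD$ is a quadruple $\Omega=(\cC,\cD;\cK,P)$, where $\cK$ is as above and $P=(p_{cd})$ is a $v\cC\times v\cD$ matrix with $p_{cd}\in\cK(c,d)$, such that:
\begin{enumerate}
\item[(X1)] every object of $\cK$ is the domain or the codomain of a link;
\item[(X2)] every morphism $d\to c$ factorises uniquely as $\pi a\iota$, where $\pi$ is a projection, $a$ is a link and $\iota$ is an inclusion;
\item[(X3)] $\iota(c',c)\,p_{cd}\,\pi(d,d')=p_{c'd'}$ whenever $c'\subseteq c$ and $d'\subseteq d$;
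\item[(X4)] every morphism of $\cC$ with domain $c$ is an inclusion or agrees with $p_{cd_u}u$ for some link $u$; every morphism of $\cD^{\op}$ with codomain $d$ is a projection or agrees with $up_{c_ud}$ for some link $u$.
\end{enumerate}
\end{dfn}

Axiom (X1) says that $\cK$ sets up a duality between $\cC$ and $\cD$. Axiom (X4) is a non-degeneracy condition on the \emph{sandwich matrix} $P$. The definition is symmetric: interchanging $\cC$ and $\cD$, reversing $\cK$ and transposing $P$ gives another cross-connection.

We denote by $[\alpha]$ the link in the factorisation of $\alpha\colon d\to c$. By (X2), $\alpha\mapsto[\alpha]$ is a bijection from $\cK(d,c)$ onto the set of links $a$ with $d_a\subseteq d$ and $c_a\subseteq c$. Moreover,
\begin{equation}\label{eqnlink}
[\pi\alpha\iota]=[\alpha]
\end{equation}
for all projections $\pi$ and inclusions $\iota$ composable with $\alpha$. We multiply links by the rule
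\begin{equation}\label{eqnprod}
a\circ b:=[a\,p_{c_ad_b}\,b],
\end{equation}
and write $\bS\Omega$ for the set of all links with this operation.

\begin{proposition}\label{procxn}
For every semigroup $S$, the quadruple
\[
\Omega S:=(\bL(S),\bR(S);\cK_S,P_S)
\]
is a cross-connection, and taking labels is an isomorphism $\bS\Omega S\to S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemlabel}(1), each $u\in S$ labels exactly one link, namely $\hat u\colon uS^1\to S^1u$. This gives (X1). By Lemma~\ref{lemlabel}(2), a morphism $d\to c$ with label $u$ equals $\pi(d,uS^1)\,\hat u\,\iota(S^1u,c)$ and has no other factorisation of this kind. This gives (X2). Lemma~\ref{lemlabel}(3) gives (X3), and shows that $\hat u\circ\hat v$ has label $uv$.

A morphism $\varphi\colon c\to c'$ of $\bL(S)$ that is not an inclusion has the form $x\mapsto xu$ with $u\in S$. The morphism $p_{c,uS^1}\hat u$ has label $s_cu$, so it is the map $x\mapsto xu$ from $c$ to $S^1u$. Both maps consist of the right translation $c\to S^1s_cu$ by $u$, followed by an inclusion. This proves the first half of (X4), and the second is dual.
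\end{proof}

\subsection{Semigroup of a cross-connection}

Now let $\Omega=(\cC,\cD;\cK,P)$ be an arbitrary cross-connection.

\begin{lemma}\label{lemassoc}
If $\alpha\in\cK(d,c)$ and $\beta\in\cK(d',c')$, then $[\alpha]\circ[\beta]=[\alpha p_{cd'}\beta]$. Consequently, $\bS\Omega$ is a semigroup.
\end{lemma}

\begin{proof}
Write $\alpha=\pi a\iota$ and $\beta=\pi'b\iota'$. By (X3), $\alpha p_{cd'}\beta=\pi(ap_{c_ad_b}b)\iota'$, and \eqref{eqnlink} gives the formula. It follows that for links $a,b,u$, both $(a\circ b)\circ u$ and $a\circ(b\circ u)$ equal $[a\,p_{c_ad_b}\,b\,p_{c_bd_u}\,u]$.
\end{proof}

We next recover $\cC$ and $\cD$ from $S:=\bS\Omega$. Put $S_c:=\{a\in S: c_a\subseteq c\}$. For $\varphi\in\cC(c,c')$, define $\bar\varphi\colon S_c\to S_{c'}$ by $a\bar\varphi:=[a\,\iota(c_a,c)\,\varphi]$. By (X2) and \eqref{eqnlink},
\begin{equation}\label{eqnact}
[\alpha]\bar\varphi=[\alpha\varphi]\quad\text{for every }\alpha\colon d\to c.
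\end{equation}

\begin{proposition}\label{proideals}
We have $S^1\circ a=S_{c_a}$ for every $a\in S$, and the assignment $c\mapsto S_c$, $\varphi\mapsto\bar\varphi$ is an isomorphism $\cC\to\bL(S)$ of categories with subobjects. Dually, $a\circ S^1=\{b\in S:d_b\subseteq d_a\}$ and $\cD\cong\bR(S)$.
\end{proposition}

\begin{proof}
Formula \eqref{eqnprod} gives $S^1\circ a\subseteq S_{c_a}$. Let $b\in S_{c_a}$ and consider the morphism $\psi:=b\,\iota(c_b,c_a)\,a^{-1}$ of $\cD^{\op}$, so that $b=[\psi a]$. If $\psi$ is a projection, then $b=a$. Otherwise, $\psi$ agrees with some $up_{c_ud_a}$ by (X4), and \eqref{eqnlink} yields $b=[up_{c_ud_a}a]=u\circ a$. Thus $S^1\circ a=S_{c_a}$. By (X1), each object of $\cC$ has the form $c_a$. Hence $c\mapsto S_c$ is an order isomorphism from $v\cC$ onto $v\bL(S)$.

By \eqref{eqnact} and \eqref{eqnlink}, the assignment $\varphi\mapsto\bar\varphi$ preserves composition and sends inclusions to inclusion maps. In particular, morphisms that agree induce maps with the same values. By Lemma~\ref{lemassoc}, the morphism $p_{cd_u}u$ induces the map $x\mapsto x\circ u$. Therefore (X4) shows that every $\bar\varphi$ is a right translation, and we have a functor $\cC\to\bL(S)$.

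Fix $c,c'$ and a link $a$ with $c_a=c$. For $\varphi\in\cC(c,c')$, the element $a\bar\varphi=[a\varphi]$ determines $a\varphi$, and hence $\varphi$. So the functor is faithful. Let $\rho\colon S_c\to S_{c'}$ be a right translation and put $b:=a\rho$. Then $c_b\subseteq c'$, and $d_b\subseteq d_a$ because $b\in a\circ S^1$. The morphism
\[
\varphi:=a^{-1}\,\pi(d_a,d_b)\,b\,\iota(c_b,c')
\]
satisfies $a\bar\varphi=b$. The right translations $\bar\varphi$ and $\rho$ coincide on the generator $a$ of $S_c$, so they are equal. Thus the functor is full. The dual statements follow from the symmetry of Definition~\ref{dfncxn}.
\end{proof}

The semigroup also determines composition in $\cK$, in the following sense.

\begin{lemma}\label{lemternary}
Let $b$ be a link, $\alpha\in\cK(d,c_b)$ and $\beta\in\cK(d_b,c)$. Then $[\alpha]=x\circ b$ for some $x\in S^1$, and $[\alpha b^{-1}\beta]=x\circ[\beta]$ for every such $x$.
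\end{lemma}

\begin{proof}
We have $[\alpha]\in S_{c_b}=S^1\circ b$. The morphism $\varphi:=b^{-1}\beta$ lies in $\cC$, so $\bar\varphi$ is a right translation. Using \eqref{eqnact} twice, we obtain
\[
[\alpha\varphi]=(x\circ b)\bar\varphi=x\circ(b\bar\varphi)=x\circ[\beta].\qedhere
\]
\end{proof}

\subsection{The category equivalence}

A \emph{morphism} from $\Omega=(\cC,\cD;\cK,P)$ to $\Omega'=(\cC',\cD';\cK',P')$ is a functor $F\colon\cK\to\cK'$ that maps $v\cC$ into $v\cC'$ and $v\cD$ into $v\cD'$, preserves inclusions and projections, and satisfies $F(p_{cd})=p'_{F(c)F(d)}$ for all $c,d$. Such a functor sends links to links, and $F([\alpha])=[F(\alpha)]$. Its restriction to links is therefore a homomorphism $\bS F\colon\bS\Omega\to\bS\Omega'$. This makes $\bS$ a functor.

\begin{thm}\label{thmmain}
The functor $\bS$ is an equivalence from the category of cross-connections of categories with subobjects to the category of all semigroups and homomorphisms. If $\Omega$ is a cross-connection between $\cC$ and $\cD$, then $\bL(\bS\Omega)\cong\cC$ and $\bR(\bS\Omega)\cong\cD$.
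\end{thm}

\begin{proof}
In view of Propositions~\ref{procxn} and~\ref{proideals}, it remains to prove that $\bS$ is faithful and full. For each $k\in v\cK$, choose a link $b_k$ with domain or codomain $k$. Put
\[
(l_k,r_k):=\begin{cases}(b_k,1_k)&\text{if }k\in v\cC,\\ (1_k,b_k)&\text{if }k\in v\cD.\end{cases}
\]
Then $l_kr_k=b_k$. For any $\xi\colon k\to m$, the morphism $l_k\xi r_m$ goes from an object of $\cD$ to an object of $\cC$. By (X2), it follows that $\xi$ is a composite of links, inverses of links, projections and inclusions. A morphism of cross-connections is determined on objects by its values on links, by (X1), and hence it is determined on every $\xi$. So $\bS$ is faithful.

Let $\phi\colon\bS\Omega\to\bS\Omega'$ be a homomorphism, and put $1\phi=1$. Homomorphisms preserve left and right divisibility. By Proposition~\ref{proideals}, the rules
\[
F(c_a):=c_{a\phi},\qquad F(d_a):=d_{a\phi}
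\]
therefore give well-defined order-preserving maps $v\cC\to v\cC'$ and $v\cD\to v\cD'$. For $\alpha\colon d\to c$, there is then a unique morphism $G(\alpha)\colon F(d)\to F(c)$ with $[G(\alpha)]=[\alpha]\phi$. In particular, $G(a)=a\phi$ for each link $a$. For $\alpha,b,\beta$ as in Lemma~\ref{lemternary}, we claim that
\begin{equation}\label{eqnG}
G(\alpha b^{-1}\beta)=G(\alpha)\,(b\phi)^{-1}\,G(\beta).
\end{equation}
Indeed, write $[\alpha]=x\circ b$, so that $[G(\alpha)]=x\phi\circ b\phi$. By that lemma, applied in $\Omega$ and in $\Omega'$, both sides of \eqref{eqnG} have the link $x\phi\circ[\beta]\phi$. They have the same domain and codomain, so they are equal.

Define $l'_k,r'_k$ from $b_k\phi$ and $F(k)$ as $l_k,r_k$ were defined from $b_k$ and $k$. For $\xi\colon k\to m$, put
\[
F(\xi):=(l'_k)^{-1}\,G(l_k\xi r_m)\,(r'_m)^{-1}.
\]
Since $G(b_k)=l'_kr'_k$, we have $F(1_k)=1_{F(k)}$. If $\eta\colon m\to n$, then
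\[
l_k\xi\eta r_n=(l_k\xi r_m)\,b_m^{-1}\,(l_m\eta r_n),
\]
and \eqref{eqnG} gives $F(\xi\eta)=F(\xi)F(\eta)$. Thus $F$ is a functor, and it extends $G$.

Let $a$ be a link with $c_a\subseteq c$. Then
\[
(a\phi)\,F(\iota(c_a,c))=G(a\,\iota(c_a,c))=(a\phi)\,\iota(F(c_a),F(c)).
\]
Cancelling $a\phi$ shows that $F$ preserves inclusions; dually, it preserves projections. Finally, given $c$ and $d$, choose links $a,b$ with $c_a=c$ and $d_b=d$. The morphisms $(a\phi)F(p_{cd})(b\phi)$ and $(a\phi)p'_{F(c)F(d)}(b\phi)$ have the same domain and codomain. Their links are $(a\circ b)\phi$ and $a\phi\circ b\phi$, so the morphisms are equal. Hence $F(p_{cd})=p'_{F(c)F(d)}$. We have shown that $F$ is a morphism of cross-connections with $\bS F=\phi$.
\end{proof}

\begin{rmk}\label{rmknull}
Axiom (X4) cannot be omitted. Let $H$ be a finite group, and replace every matrix entry of $\Omega(H^0)$ by the morphism with label $0$. Axioms (X1)--(X3) still hold, and \eqref{eqnprod} defines a null semigroup with $|H|+1$ principal left ideals, whereas $\cC$ has two objects. So (X4) fails if $|H|>1$. If $|H|=1$, it holds. Thus the two-element null semigroup and the two-element semilattice have the same categories, and regularity has to be read from the matrix.
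\end{rmk}

\section{The regular case}\label{secreg}

\subsection{Regular cross-connections}

As with Rees matrix semigroups, we call the matrix $P$, and also the cross-connection, \emph{regular} if every row and every column of $P$ contains an isomorphism.

\begin{proposition}\label{proreg}
The semigroup $\bS\Omega$ is regular if and only if $\Omega$ is regular. For a regular matrix, \textup{(X4)} follows from \textup{(X1)--(X3)}.
\end{proposition}

\begin{proof}
For a link $a\colon d\to c$, the morphisms $ap_{cd}a$ and $a$ have the same domain and codomain. So $a\circ a=a$ if and only if $ap_{cd}a=a$, that is, $p_{cd}=a^{-1}$. By Proposition~\ref{proideals}, regularity of $P$ therefore means that each $\mathscr L$-class and each $\mathscr R$-class contains an idempotent.

For the second claim, let $\varphi\in\cC(c,c')$ and choose $d$ with $p_{cd}$ invertible. Write $p_{cd}^{-1}\varphi=\pi u\iota$ by (X2). Then $\varphi=p_{cd_u}u\iota$ by (X3). The other half of (X4) is dual.
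\end{proof}

We need only the following facts about normal and unambiguous categories. Up to isomorphism, the normal categories are exactly the categories $\bL(S)$ with $S$ regular \cite[Theorems III.16 and III.19]{cross}. The unambiguous ones are exactly those with $S$ \emph{locally inverse}, that is, regular with all local submonoids $eSe$ inverse \cite[Corollary~2.11]{AVA}. The endomorphism monoid of the object $Se$ is isomorphic to $eSe$, so a normal category is unambiguous exactly when its endomorphism monoids are inverse. Theorem~\ref{thmmain} and Proposition~\ref{proreg} now give the main theorems of \cite{cross} and \cite{AVA} in matrix form.

\begin{corollary}\label{corold}
The category of regular semigroups is equivalent to the category of regular cross-connections. Under this equivalence, locally inverse semigroups correspond to regular cross-connections of unambiguous categories.
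\end{corollary}

\begin{rmk}
In the notation of \cite{cross,AVA}, the map $c\mapsto p_{cd_u}u$ is the principal cone $\rho^u$, and $c\in M\Gamma(d)$ means that $p_{cd}$ is invertible. Nambooripad's cross-connections are also equivalent to regular semigroups, with $\cC\cong\bL(S)$ and $\cD\cong\bR(S)$ \cite[Theorems IV.35 and V.18]{cross}. Hence every result below holds equally for his cross-connections.
\end{rmk}

The second half of Corollary~\ref{corold} selects a class of regular semigroups by restricting only the categories. We give this property a name.

\begin{dfn}
A class $\V$ of regular semigroups is \emph{categorical} if there are isomorphism-closed classes $\mathfrak C$ and $\mathfrak D$ of normal categories such that a regular semigroup $S$ belongs to $\V$ exactly when $\bL(S)\in\mathfrak C$ and $\bR(S)\in\mathfrak D$. Equivalently, $\bS$ restricts to an equivalence between the category of all regular cross-connections with $\cC\in\mathfrak C$, $\cD\in\mathfrak D$ and the category $\V$.
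\end{dfn}

\subsection{Twins and Morita equivalence}

Two regular semigroups $S$ and $T$ are \emph{twins} if $\bL(S)\cong\bL(T)$ and $\bR(S)\cong\bR(T)$. A categorical class is closed under taking twins, so we need ways to produce them.

\begin{lemma}\label{lemlz}
Let $S$ be regular, let $L$ be a left zero semigroup, and let $T$ be a subsemigroup of $L\times S$ that projects onto $S$. Then $T$ is regular and $\bL(T)\cong\bL(S)$.
\end{lemma}

\begin{proof}
Given $(x,s)\in T$, choose $(z,s')\in T$ with $ss's=s$. For every $(y,r)\in T$ with $r\in Ss$, we have $(y,r)(z,s')(x,s)=(y,r)$. So $T$ is regular, and its principal left ideals are the full preimages of those of $S$. The right translation by $(z,u)$ is $(y,r)\mapsto(y,ru)$. On the preimage of $Ss$, it determines and is determined by the right translation by $u$ on $Ss$.
\end{proof}

A small category $\cA$ is \emph{regular} if for each morphism $\alpha$ there is $\beta$ with $\alpha\beta\alpha=\alpha$. Suppose that $Q=(q_{xy})$ is a family with $q_{xy}\in\cA(x,y)$ and $q_{xx}=1_x$ for all $x,y\in v\cA$. The morphisms of $\cA$ form a semigroup $\cA[Q]$ under $\alpha\bullet\beta:=\alpha q_{xy}\beta$, where $x$ is the codomain of $\alpha$ and $y$ is the domain of $\beta$. This is the consolidation construction used by Lawson~\cite{lawson}, which builds on McAlister's work on Rees matrix covers~\cite{mcal}.

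\begin{lemma}\label{lemcons}
If $\cA$ is regular, then $\cA[Q]$ is regular, and the categories $\bL(\cA[Q])$ and $\bR(\cA[Q])$ do not depend on $Q$.
\end{lemma}

\begin{proof}
The operation $\bullet$ extends composition, which gives regularity. The principal left ideal generated by $\alpha$ is the set of all composites $\xi\alpha$ in $\cA$. Its elements have a common codomain $x$, and the right translations on it are exactly the maps $\gamma\mapsto\gamma\beta$ where $\beta$ has domain $x$. Neither description involves $Q$. The argument for right ideals is dual.
\end{proof}

The \emph{Cauchy completion} $\bK(S)$ has $E(S)$ as its set of objects and the triples $(e,u,f)$ with $u\in eSf$ as morphisms $e\to f$; composition multiplies the middle entries. If $S$ is regular, so is $\bK(S)$. In that case, sending $(e,u,f)$ to the right translation $Se\to Sf$ by $u$ is an equivalence $\bK(S)\to\bL(S)$. Dually, $\bK(S)^{\op}$ is equivalent to $\bR(S)$.

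Regular semigroups are \emph{Morita equivalent} if their Cauchy completions are equivalent; by~\cite{lawson}, this agrees with the definition through acts. A class of regular semigroups is \emph{Morita closed} if it contains every regular semigroup Morita equivalent to one of its members.

\begin{thm}\label{thmmorita}
For regular semigroups $S$ and $T$, the following are equivalent:
\begin{enumerate}
\item $S$ and $T$ are Morita equivalent;
\item there are regular semigroups $S_1$ and $T_1$ such that
\[
\bL(S)\cong\bL(S_1),\qquad \bR(S_1)\cong\bR(T_1),\qquad \bL(T_1)\cong\bL(T);
\]
\item there are a rectangular band $B$ and twins $S_2\leq S\times B$, $T_2\leq T\times B$ that project onto $S$ and $T$, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(3). Let $F\colon\bK(S)\to\bK(T)$ be an equivalence. Let $X$ be the set of all pairs $x=(e_x,f_x)\in E(S)\times E(T)$ with $F(e_x)\cong f_x$, and fix isomorphisms $\theta_x\colon F(e_x)\to f_x$. Every idempotent of $S$ or $T$ occurs in such a pair. Take $B=X\times X$ and put
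\[
S_2:=\{(x,s,y):s\in e_xSe_y\},\qquad T_2:=\{(x,t,y):t\in f_xTf_y\},
\]
with $(x,s,y)(x',s',y')=(x,ss',y')$. These semigroups project onto $S$ and $T$.

Keeping only the products with $y=x'$ turns $S_2$ into a regular category $\cA$ with $v\cA=X$. We have $S_2=\cA[Q]$ for $q_{xy}=(x,e_xe_y,y)$. Likewise $T_2=\cA'[Q']$. Identify $\cA(x,y)$ with $\bK(S)(e_x,e_y)$, and similarly for $\cA'$. Then the maps $\alpha\mapsto\theta_x^{-1}F(\alpha)\theta_y$ form an isomorphism $\cA\to\cA'$. By Lemma~\ref{lemcons}, $S_2$ and $T_2$ are twins.

(3)$\Rightarrow$(2). Write $B=L\times R$ with $L$ left zero and $R$ right zero. Let $S_1$ and $T_1$ be the images of $S_2$ and $T_2$ in $L\times S$ and $L\times T$. Lemma~\ref{lemlz} and its dual give $\bL(S_1)\cong\bL(S)$ and $\bR(S_1)\cong\bR(S_2)$, and likewise for $T$.

(2)$\Rightarrow$(1). Each of the three isomorphisms yields an equivalence of Cauchy completions.
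\end{proof}

Local inversity can be read from either category separately. Condition (2) identifies all classes with this feature, without any closure assumptions.

\begin{corollary}\label{corclass}
A class $\V$ of regular semigroups is Morita closed if and only if, for regular $S$, each of $\bL(S)$ and $\bR(S)$ by itself, up to isomorphism, determines whether $S\in\V$. In particular, every Morita closed class is categorical.
\end{corollary}

\subsection{Categorical e-varieties}

An \emph{e-variety} is a class of regular semigroups closed under direct products, regular subsemigroups and homomorphic images~\cite{hall}. Let $L_2$ and $R_2$ be the two-element left zero and right zero semigroups. Let $B_X$ be the Brandt semigroup of matrix units $(X\times X)\cup\{0\}$, and write $B_2$ when $|X|=2$. The next lemma is well known; we include a proof.

\begin{lemma}\label{lemb2}
An e-variety that does not contain $B_2$ consists of completely regular semigroups.
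\end{lemma}

\begin{proof}
Let $S$ be a member that is not completely regular. Suppose first that $S$ has a bicyclic subsemigroup. The direct square of the bicyclic semigroup contains the free monogenic inverse semigroup \cite[Chapter~IX]{petrich}, which maps onto $B_2$.

Otherwise, all principal factors of $S$ are completely simple or completely $0$-simple \cite[Theorem~2.54]{clif}, and one of them is not a union of groups. Its quotient by $\mathscr H$ is a Rees matrix semigroup $M$ over the trivial group with some sandwich entry $m_{\lambda i}=0$. Choose $j,\mu$ with $m_{\lambda j}=m_{\mu i}=1$. Factoring $M\times M$ by the ideal of pairs with a zero coordinate gives a Rees matrix semigroup with entries $m_{\kappa k}m_{\kappa'k'}$. Its rows $(\lambda,\mu),(\mu,\lambda)$ and columns $(j,i),(i,j)$ form an identity matrix, so it contains $B_2$.
\end{proof}

We now construct the e-varieties that will appear in the classification. For a regular category $\cA$, let $\cA^0$ be the regular semigroup consisting of the morphisms of $\cA$ and a new zero, with all undefined composites set to zero. For an e-variety $\W$ containing $B_2$, put
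\[
\W^\sharp:=\{S\text{ regular}:\bL(S)^0\in\W\}.
\]
The passage from $\cA$ to $\cA^0$ is a familiar tool from Tilson's theory~\cite{tilson}. Related descriptions of e-varieties through Cauchy completions are due to Jones~\cite{jones}.

\begin{lemma}\label{lemsharp}
The class $\W^\sharp$ is the least Morita closed e-variety containing $\W$.
\end{lemma}

\begin{proof}
Every $B_X$ embeds in a Rees quotient of a direct power of $B_2$, so it lies in $\W$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\cA$ be a regular category and $T\in\W$. If a map $\theta$ from the morphisms of $\cA$ to $T$ sends composites to products and is injective on each hom-set, then $\cA^0\in\W$.
\end{itemize}
Indeed, sending $\alpha\colon x\to y$ to $(\alpha\theta,(x,y))$ embeds $\cA^0$ in $(T\times B_{v\cA})/(T\times\{0\})$.

By $(*)$, the condition $\cA^0\in\W$ is invariant under equivalence of categories. So $S\in\W^\sharp$ if and only if $\bK(S)^0\in\W$, and $\W^\sharp$ is Morita closed. Applying $(*)$ to $(e,u,f)\mapsto u$ gives $\W\subseteq\W^\sharp$. Applying it to the natural maps $\bK(T)\to\bK(S)^0$ for $T\leq S$, and $\bK(\prod S_i)\to\prod\bK(S_i)^0$, gives closure under regular subsemigroups and products.

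Let $S\in\W^\sharp$ map onto $T$. By Lallement's lemma, we can choose an idempotent preimage of each idempotent of $T$. The full subcategory $\cA$ of $\bK(S)$ on the chosen objects maps onto $\bK(T)$, bijectively on objects. So $\bK(T)^0$ is a homomorphic image of $\cA^0\in\W$. Thus $\W^\sharp$ is an e-variety.

Finally, $S^0$ is Morita equivalent to $\bK(S)^0$. Indeed, $e\mapsto1_e$, $0\mapsto0$ extends to a fully faithful functor between their Cauchy completions, by identifying $eS^0f$ with $1_e\bK(S)^01_f$. Each non-zero idempotent $(e,g,e)$ of $\bK(S)^0$ is isomorphic to $1_g$ through $(e,g,g)$ and $(g,g,e)$, so this functor is an equivalence. Hence, if $S\in\W^\sharp$, every Morita closed e-variety containing $\W$ contains $S^0$, and therefore $S$.
\end{proof}

Let $\mathbf{LRO}$ be the class of left regular orthogroups, that is, semilattices of left groups, and let $\mathbf{RRO}$ be its dual. The members of $\mathbf{LRO}$ are the completely regular semigroups with no copy of $R_2$. They are also the regular semigroups with $\mathscr L=\mathscr D$. Since $Se$ and $Sf$ are isomorphic objects exactly when $e\mathrel{\mathscr D}f$, a regular semigroup $S$ lies in $\mathbf{LRO}$ if and only if $\bL(S)$ is \emph{skeletal}, meaning that isomorphic objects are equal.

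\begin{lemma}\label{lemlro}
Let $\V$ be an e-variety containing all local submonoids of a semigroup $S\in\mathbf{LRO}$. If $L_2\in\V$ or $S\in\mathbf{RRO}$, then $S\in\V$.
\end{lemma}

\begin{proof}
For $e\in E(S)$ and $s\in S$, the elements $es$ and $ese$ lie in the same left group. So $es\in Se$, that is, $es=ese$. Hence $\phi\colon s\mapsto(es)_{e\in E(S)}$ is a homomorphism from $S$ to $\prod_e eSe\in\V$.

If $S\in\mathbf{RRO}$, then $S$ is inverse. The equality $s\phi=t\phi$ gives $s=ss^{-1}t$ and $t=tt^{-1}s$, so $s\leq t\leq s$ in the natural order. Thus $\phi$ is injective and $S\in\V$.

If $L_2\in\V$, then $\V$ contains the left zero semigroup $L$ on the set $E(S)$. The subsemigroup $T:=\{(e,s):es=s\}$ of $L\times S$ projects onto $S$ and is regular by Lemma~\ref{lemlz}. The homomorphism $(e,s)\mapsto(e,s\phi)$ is injective on $T$. So $T\in\V$, and hence $S\in\V$.
\end{proof}

For a group variety $\mathbf H$, let $\mathbf{CS}(\mathbf H)$ be the class of completely simple semigroups whose subgroups lie in $\mathbf H$. We can now give the exact range of theorems of the type proved in~\cite{AVA}.

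\begin{thm}\label{thmevar}
For an e-variety $\V$, the following are equivalent:
\begin{enumerate}
\item $\V$ is categorical;
\item $\V$ is closed under taking twins;
\item $\V\subseteq\mathbf{LRO}$, or $\V\subseteq\mathbf{RRO}$, or $\V$ is Morita closed.
\end{enumerate}
The Morita closed e-varieties are exactly the classes $\mathbf{CS}(\mathbf H)$, where $\mathbf H$ is a group variety, and the classes $\W^\sharp$, where $\W$ is an e-variety containing $B_2$.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(3). Suppose that $\V$ lies in neither $\mathbf{LRO}$ nor $\mathbf{RRO}$. We claim that $L_2,R_2\in\V$. If $B_2\notin\V$, this follows from Lemma~\ref{lemb2}. Suppose that $B_2\in\V$. The semigroups $B_2$ and $(L_2\times R_2)^0$ can be written on the same set $\{1,2\}^2\cup\{0\}$. In both, the non-zero principal left ideals are the sets $\{(1,j),(2,j),0\}$, and the non-zero right translations between them are the maps $(i,j)\mapsto(i,k)$, $0\mapsto0$. The same holds on the other side. So they are twins, and the claim follows.

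Thus $\V$ contains all rectangular bands. Let $T$ be a regular semigroup Morita equivalent to $S\in\V$, and take $S_2,T_2$ from Theorem~\ref{thmmorita}(3). Then $S_2\in\V$, so its twin $T_2$ lies in $\V$, and so does the image $T$ of $T_2$.

(3)$\Rightarrow$(1). The Morita closed case is Corollary~\ref{corclass}. By symmetry, it remains to treat $\V\subseteq\mathbf{LRO}$. Let $\mathfrak C$ consist of the skeletal normal categories whose endomorphism monoids lie in $\V$. If $L_2\in\V$, let $\mathfrak D$ consist of all normal categories. If $L_2\notin\V$, then $\V\subseteq\mathbf{RRO}$, and we let $\mathfrak D$ consist of the skeletal ones. Every member of $\V$ has its categories in these classes, and Lemma~\ref{lemlro} gives the converse.

For the last statement, let $\V$ be Morita closed. If $\V$ contains the two-element semilattice, it contains the Morita equivalent semigroup $B_2$, and $\V=\V^\sharp$ by Lemma~\ref{lemsharp}. Otherwise no member of $\V$ has two distinct comparable idempotents, so all members are completely simple. A completely simple semigroup is Morita equivalent to its maximal subgroups, so $\V=\mathbf{CS}(\mathbf H)$, where $\mathbf H$ is the class of groups in $\V$. Conversely, $\W^\sharp$ is covered by Lemma~\ref{lemsharp}. The e-variety $\mathbf{CS}(\mathbf H)$ consists of the regular semigroups whose local submonoids lie in $\mathbf H$, so it is Morita closed.
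\end{proof}

\section{Locally inverse semigroups}\label{seclis}

Let $\mathbf I$ be the e-variety of inverse semigroups. The idempotents of $\bL(S)^0$ commute exactly when those of each endomorphism monoid do. So $\mathbf I^\sharp$ is the class of locally inverse semigroups, and the theorem of~\cite{AVA} corresponds to the choice $\W=\mathbf I$. By Theorem~\ref{thmevar} and Lemma~\ref{lemsharp}, no smaller e-variety containing $\mathbf I$ is categorical. In this section, we use locally inverse semigroups to show that Theorems~\ref{thmevar} and~\ref{thmmorita} cannot be simplified in two natural ways.

\subsection{Local conditions do not suffice}

One might expect every Morita closed e-variety to be determined by local submonoids, as $\mathbf I^\sharp$ is. More generally, call $\V$ \emph{$m$-local} if it contains every regular semigroup $S$ for which all subsemigroups $\bigcup_{i,j\leq m}e_iSe_j$, with $e_1,\dots,e_m\in E(S)$, lie in $\V$. We shall see that no value of $m$ is enough.

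Let $\tau$ be a non-empty set of primes greater than $5$. Let $\mathcal Z_\tau$ be the category with objects $\bZ_r$, $r\in\tau$, whose morphisms are the shifts $j\mapsto j+k$ of each $\bZ_r$ and all partial injections $\bZ_r\to\bZ_{r'}$ of rank at most $6$. Then $Z_\tau:=\mathcal Z_\tau^0$ is an inverse semigroup.

For a set $\sigma=\{r_1,\dots,r_n\}$ of $n\geq2$ such primes, define inverse semigroup words in the variables $y_i,z_i,\bar z_i$, $1\leq i\leq n$, by
\begin{align*}
h_r(y,z)&:=(zy^{60r}z^{-1})^6\,zy^{60}z^{-1}, & e&:=\prod_{i=1}^n z_iz_i^{-1}\bar z_i\bar z_i^{-1},\\
t_i&:=h_{r_i}(y_i,ez_i)\,h_{r_i}(y_i,e\bar z_i), & w_\sigma&:=[\dots[[t_1,t_2],t_3],\dots,t_n],
\end{align*}
where $[s,t]:=s^{-1}t^{-1}st$.

\begin{lemma}\label{lemword}
The semigroup $Z_\tau$ satisfies the identity $w_\sigma^2=w_\sigma$ if and only if $\sigma\not\subseteq\tau$.
\end{lemma}

\begin{proof}
Suppose that $r_\ell\notin\tau$, and consider a substitution for which $w_\sigma$ is not the adjoined zero. Then all $z_i,\bar z_i$ start at the same object, and $z_i,\bar z_i$ end at an object of which $y_i$ is an endomorphism. Conjugates and products of idempotents are idempotent, so $[s,t]$ is idempotent whenever $s$ or $t$ is. Hence we are done if some $t_i$ is idempotent. This happens if $y_i$ is an identity or has rank at most $6$, because $y_i^{60}$ is then idempotent. We may therefore assume that every $y_i$ is a non-trivial shift.

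If $e$ has rank greater than $6$, then all variables are shifts of one object, and $w_\sigma$ is an identity morphism. Otherwise, $z:=ez_\ell$ has rank at most $6$. The map $y_\ell^{60r_\ell}$ is a shift by some $k\neq0$ of $\bZ_q$, since $q\geq7$ and $q\neq r_\ell$. If $(zy_\ell^{60r_\ell}z^{-1})^6$ were defined at a point $j$, the image of $z$ would contain the seven distinct points $jz,jz+k,\dots,jz+6k$. So $t_\ell$ is an empty map, which is idempotent.

Now suppose that $\sigma\subseteq\tau$. Put $D:=\{0,1,2\}$, let $g_1$ be a $3$-cycle on $D$, and let $g_2,\dots,g_n$ be transpositions of $D$. Choose shifts $y_i$ of $\bZ_{r_i}$ such that $y_i^{60}$ adds $3$. Define $z_i,\bar z_i\colon\bZ_{r_1}\to\bZ_{r_i}$ on $\{0,\dots,5\}$ as follows: $z_i$ sends each point to the point with the same name, while
\[
(j+3)\bar z_i=j,\qquad (jg_i)\bar z_i=j+3\qquad(j\in D).
\]
As $y_i^{60r_i}$ is an identity, we have $t_i=z_iy_i^{60}z_i^{-1}\bar z_iy_i^{60}\bar z_i^{-1}$, and this map sends each $j\in D$ to $jg_i$. Thus $w_\sigma$ restricts on $D$ to $[\dots[g_1,g_2],\dots,g_n]$. Since $[g_1,g_i]=g_1^{-2}=g_1$ for $i\geq2$, this restriction is $g_1$. So $w_\sigma$ is not idempotent.
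\end{proof}

\begin{thm}\label{thmnonlocal}
There are $2^{\aleph_0}$ Morita closed, and hence categorical, e-varieties of locally inverse semigroups that all contain the same monoids and are not $m$-local for any $m$.
\end{thm}

\begin{proof}
Let $N:=\{2,3,\dots\}$ and choose pairwise disjoint sets $\sigma_n$, $n\in N$, of primes greater than $5$ with $|\sigma_n|=n$. For $A\subseteq N$, let $\W_A$ be the variety of inverse semigroups defined by $w_{\sigma_n}^2=w_{\sigma_n}$ for all $n\in A$. By Lemma~\ref{lemword}, $Z_\tau\in\W_N$ whenever $\tau$ is a non-empty proper subset of some $\sigma_n$. In particular $B_2\in\W_N$, since $B_2$ embeds in every $Z_\tau$.

The regular semigroups whose local submonoids lie in $\W_N$ form a Morita closed e-variety of locally inverse semigroups; closure under images follows from Lallement's lemma. Let $\V_A$ be its intersection with $\W_A^\sharp$. Then $\V_A$ is a Morita closed e-variety containing $\W_N$, and its monoids are exactly those of $\W_N$.

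Put $S_n:=Z_{\sigma_n}$. For $m<n$, each subsemigroup $\bigcup_{i,j\leq m}e_iS_ne_j$ is regular and lies in some $Z_\tau$ with $\tau\subsetneq\sigma_n$. So it belongs to $\W_N$. If $n\notin A$, then also $S_n\in\W_A\subseteq\W_A^\sharp$, and thus $S_n\in\V_A$. If $n\in A$, then $S_n\notin\W_A$. The category $\mathcal Z_{\sigma_n}$ embeds in $\bK(S_n)$, so $S_n$ embeds in $\bK(S_n)^0$, and therefore $S_n\notin\V_A$.

It follows that the e-varieties $\V_A$ are pairwise distinct, and that $\V_A$ is not $m$-local if $A$ contains a number $n>m$. The infinite subsets $A$ give the required family.
\end{proof}

\subsection{Existence of cross-connections}

Section~2.6 of~\cite{AVA} starts from the question of whether two given unambiguous categories are the categories of principal left and right ideals of one locally inverse semigroup. This happens exactly when they admit a regular cross-connection. By (X1), the categories must be dual to each other. The matrix description shows that there is a further, combinatorial, obstruction.

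Let $\Sigma$ be a finite simplicial complex, with the empty set counted as a face. Let $\cF_\Sigma$ be the category of its faces and all partial injections between them, with the usual inclusions. Let $T_\Sigma$ be the inverse semigroup of all bijections between faces. Its idempotents are the identity maps of faces, and $1_AT_\Sigma1_B=\cF_\Sigma(A,B)$. So $\bL(T_\Sigma)\cong\cF_\Sigma$, and $\cF_\Sigma$ is unambiguous. Inversion gives $\bR(T_\Sigma)\cong\cF_\Sigma$ as well. We write $\cF_n$ and $T_n$ when $\Sigma$ consists of all subsets of $\{1,\dots,n\}$. An \emph{$n$-colouring} of $\Sigma$ is a map from its vertices to $\{1,\dots,n\}$ that is injective on each face.

\begin{proposition}\label{procolour}
Suppose that the largest faces of $\Sigma$ have $n$ vertices. There is a regular cross-connection between $\cF_\Sigma$ and $\cF_n$ if and only if $\Sigma$ has an $n$-colouring.
\end{proposition}

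\begin{proof}
Let $\chi$ be an $n$-colouring. Let $\cK$ have the faces of $\Sigma$ and, disjointly, the subsets of $\{1,\dots,n\}$ as objects, and all partial injections as morphisms. Embed $\cF_n^{\op}$ in $\cK$ by inversion, so that projections are partial identity maps. Let $p_{cd}$ be the restriction of $\chi$ to the vertices of $c$ whose colour lies in $d$. Axiom (X1) holds because all sizes from $0$ to $n$ occur on both sides. Axiom (X2) is the factorisation of a partial injection through its domain and image, and (X3) is immediate. Each $p_{c,c\chi}$ is invertible, and each $d$ equals $c\chi$ for a subset $c$ of a face with $n$ vertices. So the matrix is regular, and Proposition~\ref{proreg} supplies (X4).

Conversely, take a regular cross-connection. Let $d=\{1,\dots,n\}$ and fix a link $u\colon d\to c_0$. For each face $c$, some $p_{cd'}=p_{cd}\pi(d,d')$ is invertible. Hence $(p_{cd}u)\xi=1_c$ for some $\xi\colon c_0\to c$, and so the partial injection $p_{cd}u\colon c\to c_0$ is defined on all of $c$. By (X3), these injections are compatible with restriction to smaller faces. They therefore combine into a map from the vertices of $\Sigma$ to $c_0$ that is injective on faces. Since $|c_0|\leq n$, this gives an $n$-colouring.
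\end{proof}

\begin{thm}
It is NP-complete to decide whether two finite unambiguous categories $\cC$ and $\cD$, given by their composition tables and inclusions, are isomorphic to $\bL(S)$ and $\bR(S)$ for a locally inverse semigroup $S$. This remains true when $\cD=\cF_3$ and $\cC$ is equivalent to $\cD^{\op}$.
\end{thm}

\begin{proof}
By (X1), each hom-set of $\cK$ has the size of a hom-set of $\cC$. So a regular cross-connection is a certificate of polynomial size, and its axioms can be checked in polynomial time.

Given a graph, let $\Sigma$ be its disjoint union with a full simplex on three vertices. Then $\cF_\Sigma$ can be built in polynomial time and is equivalent to $\cF_3^{\op}$. By Proposition~\ref{procolour}, the pair $\cF_\Sigma,\cF_3$ is a positive instance exactly when the graph is $3$-colourable, and this is an NP-complete property~\cite{GJ}.
\end{proof}

\begin{rmk}
The three isomorphisms in Theorem~\ref{thmmorita}(2) cannot be reduced to two. Let $\Sigma$ be the boundary of a triangle. Then $T_\Sigma$ and the symmetric inverse monoid on two points are Morita equivalent, but $\Sigma$ has no $2$-colouring. By Proposition~\ref{procolour} and its dual, no regular semigroup shares its category $\bL$ with one of them and its category $\bR$ with the other.
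\end{rmk}

\section{Conclusion and future work}\label{secconcl}

The equivalence between semigroups and cross-connections needs neither local inversity nor regularity, once a cross-connection is written as a duality with a sandwich matrix. What is special about locally inverse semigroups, among regular ones, is that the categories alone detect them. Theorem~\ref{thmevar} lists all e-varieties with that property.

We leave two problems open. First, Theorem~\ref{thmmain} characterises the categories $\bL(S)$ of arbitrary semigroups only as those that admit a cross-connection. We have no axioms for a single such category comparable to those for normal and unambiguous categories. Second, Theorem~\ref{thmevar} concerns regular semigroups. One can now ask which varieties of arbitrary semigroups are determined by the pair $\bL(S),\bR(S)$. Remark~\ref{rmknull} shows that the answer will be different, since the variety of semilattices is not among them.

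\end{document}
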